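# Sharp large-time asymptotics for the Novikov–Veselov equation at positive energy, with and without transparency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazeykina and Novikov proved that a family of transparent solutions of the Novikov–Veselov equation at positive energy is $O(|t|^{-1}\log|t|)$. For that family we find the leading term, with a uniform error $O(|t|^{-3/2})$. We then remove the transparency assumption. For a class of scattering data that includes those of all small Schwartz potentials, we prove the uniform bound $O(|t|^{-3/4})$ and show that it is sharp. We also find the leading term, of order $|t|^{-1}$, on every ray off the caustic.

## 1. Introduction

We consider the Novikov–Veselov equation at positive energy, scaled to $E=1$:
$$
\partial_tv=4\,\mathrm{Re}\big(4\partial_z^3v+\partial_z(vw)-\partial_zw\big),\qquad \partial_{\bar z}w=-3\partial_zv,\qquad v=\bar v,\qquad z=x_1+ix_2. \tag{1.1}
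$$

### 1.1 Known results

Kazeykina and Novikov [KN] proved
$$
|v(z,t)|\le C\,\frac{\ln(3+|t|)}{1+|t|} \tag{1.2}
$$
for a family of transparent solutions, that is, solutions with zero scattering amplitude at energy $E$. They expected that the logarithm could be removed and a leading term found.

To my knowledge, (1.2) is still the best proved decay estimate for (1.1), and no rate is known without transparency. Related results are the following.

- For the linearization of (1.1), Kazeykina and Muñoz [KM] proved a dispersive estimate with rate $|t|^{-3/4+\varepsilon}$.
- At negative energy, where the inverse problem has no Riemann–Hilbert part, Kazeykina [K] obtained the rate $|t|^{-3/4}\ln|t|$.
- For the global theory at zero energy see [NPT]. For small-data asymptotics of KP I see [MST, DLP].

### 1.2 Setting

Let $T=\{e^{i\theta}\}$ be the unit circle, and let $\iota\lambda=-1/\bar\lambda$. Put
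$$
\phi(\lambda)=\tfrac12(\lambda\bar z+z/\lambda)-t(\lambda^3+\lambda^{-3}),\qquad S=-2\,\mathrm{Re}\,\phi,\qquad \varphi(\theta)=\phi(e^{i\theta})\in\mathbb R .
$$
Then $S(1/\bar\lambda)=S(\lambda)=-S(-\lambda)$.

The scattering data consist of a function $b(\lambda)$ and a kernel $\rho(\theta,\theta')$, which we also view as an operator on $L^2(T)$. Set $r=\pi\,\mathrm{sgn}(|\lambda|-1)\,b/\bar\lambda$. The inverse problem of [GM, N, GN] asks for a function $\mu(\lambda)=1+\mu_{-1}/\lambda+o(1/\lambda)$, $\lambda\to\infty$, such that
$$
\bar\partial_\lambda\mu=re^{iS}\,\mu\circ\iota\ \text{ off }T,\qquad \mu_+-\mu_-=e^{-i\varphi}\rho\,(e^{i\varphi}\mu_-)\ \text{ on }T. \tag{1.3}
$$
Here $\mu_+$ and $\mu_-$ are the interior and exterior boundary values. The *inverse scattering solution* of (1.1) is
$$v=2i\,\partial_z\mu_{-1}.$$
As in [KN, K], all statements below concern this solution.

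We call $(b,\rho)$ **admissible** if the following hold.

* **(A1)** $b$ is smooth on $\{|\lambda|\ge1\}$ and rapidly decreasing with all derivatives. Also $b(1/\bar\lambda)=b(\lambda)$ and $b(-\lambda)=\overline{b(\lambda)}$.
* **(A2)** $\rho$ is smooth up to the boundary on each of the two strips $\pm\sin(\theta-\theta')>0$. Also $\rho=\rho^*$ and $(I+\rho)J(I+\rho)^{\mathsf t}=J$, where $Jh(\lambda)=h(-\lambda)$.
* **(A3)** $I+\rho$ is positive definite.

The symmetries are the standard ones [GN, (1.24), (1.25)]. No smallness of $b$ is assumed.

We call admissible data **flat** if $\rho=0$ and $b$ vanishes to infinite order on $T$. This is exactly the class in the main theorem of [KN].

With $u=z/t$ we have
$$
\phi'(\lambda)=-3t\lambda^{-4}P(\lambda^2),\qquad P(\xi)=\xi^3-\tfrac{\bar u}{6}\xi^2+\tfrac u6\xi-1. \tag{1.4}
$$
Let $\mathcal U=\{6(2e^{-i\alpha}+e^{2i\alpha}):\alpha\in\mathbb R\}$. This is a deltoid with cusps $18e^{2\pi ik/3}$. By [KN, Lemma 3.1], the roots of $P$ are as follows.

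- For $u$ inside $\mathcal U$, they are distinct and lie on $T$.
- For $u\in\mathcal U$, they lie on $T$ and one is multiple. It is triple exactly at the cusps.
- For $u$ outside $\mathcal U$, they are $\lambda_0^2$, $\bar\lambda_0^{-2}$ and $\bar\lambda_0^2/\lambda_0^2$, where
$$|\lambda_0|>1,\qquad u=6\big(\bar\lambda_0^2+\lambda_0^{-2}+\lambda_0^2/\bar\lambda_0^2\big).$$

For $u$ outside $\mathcal U$ define
$$
V(z,t)=\frac{\pi|\lambda_0|^3}{3|t|\,|\lambda_0^4-\bar\lambda_0^2|}\ \mathrm{Re}\Big(b(\lambda_0)e^{iS(\lambda_0)}\Big).
$$
This does not depend on the sign of $\lambda_0$. For all other $u$ put $V=0$.

### 1.3 New results

**Theorem 1 (the class of [KN]).** For flat data,
$$v(z,t)=V(z,t)+O(|t|^{-3/2})\quad\text{as }|t|\to\infty,\ \text{uniformly in }z\in\mathbb C .$$
Moreover,
$$
\lim_{t\to\pm\infty}|t|\,\|v(\cdot,t)\|_\infty=\frac\pi3\max_{|\lambda|>1}\frac{|\lambda|^3|b(\lambda)|}{|\lambda^4-\bar\lambda^2|}.
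$$

So (1.2) holds without the logarithm, and the rate $|t|^{-1}$ is exact whenever $b\not\equiv0$.

The main result needs no transparency. In terms of the roots $\xi_1,\xi_2,\xi_3$ of $P$, put
$$\delta=\min\big(1,\min_{i\ne j}|\xi_i-\xi_j|\big),\qquad \Delta=\min\big(1,\max_{i\ne j}|\xi_i-\xi_j|\big).$$

**Theorem 2 (general decay).** For admissible data there are $t_0$ and $C$ such that, for $|t|\ge t_0$ and all $z$, problem (1.3) is uniquely solvable and
$$
|v(z,t)|\le C\min\big\{|t|^{-3/4},\ |t|^{-5/6}\Delta^{-1/3},\ |t|^{-1}(\delta\Delta)^{-1/2}\big\}.
$$

In particular, the rate is $|t|^{-5/6}$ when $z/t$ stays away from the cusps, and $|t|^{-1}$ when it stays away from $\mathcal U$.

**Theorem 3 (asymptotics on rays).** Let the data be admissible.

(i) Fix $u\notin\mathcal U$ and let $z=tu$. Let $\theta_j$ be the zeros of $\varphi'$, and let $H$ be multiplication by the indicator of $\{\varphi'>0\}$. Put
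$$
\gamma_j=\sqrt{2\pi/|\varphi''(\theta_j)|}\;e^{i\varphi(\theta_j)+\frac{i\pi}4\mathrm{sgn}\,\varphi''(\theta_j)},\qquad \tilde\rho=\rho-\rho(I+H\rho)^{-1}H\rho .
$$
Then, as $t\to\pm\infty$,
$$
v(tu,t)=V(tu,t)+\frac i{2\pi}\sum_{j,k}\sin(\theta_j-\theta_k)\,\tilde\rho(\theta_j,\theta_k)\,\bar\gamma_j\gamma_k+o(|t|^{-1}).
$$
The kernel of $\tilde\rho-\rho$ is continuous, and terms with vanishing sine are zero. The sum therefore vanishes outside $\mathcal U$.

(ii) There are constants $B_0,B_\pm$ such that, as $t\to+\infty$,
$$v(18t,t)=t^{-3/4}\big(B_0+B_+e^{32it}+B_-e^{-32it}+o(1)\big).$$
Here $B_0=iC_*\big([\rho](0)+[\rho](\pi)\big)$, where $[\rho](\theta)=\rho(\theta+0,\theta)-\rho(\theta-0,\theta)$ and $C_*>0$ is an absolute constant.

**Corollary 4 (Cauchy problem).** Fix $\varepsilon>0$. Let $v_0$ be a real Schwartz function with $q=\sup(1+|x|)^{2+\varepsilon}|v_0(x)|$ sufficiently small. Then its scattering data are admissible, so Theorems 2 and 3 apply. Moreover,
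$$B_0=\frac{C_*}{\pi}\int v_0\,dx+O(q^2).$$
Hence $\limsup_{t\to\infty}t^{3/4}\|v(\cdot,t)\|_\infty>0$ for every sufficiently small nonzero multiple of a real Schwartz function with nonzero integral.

**Method.** The key step is an exact formula that writes $v$ as an antisymmetric bilinear expression plus a small product (Lemma 9). Antisymmetry lets us insert a factor that vanishes at the most degenerate stationary point. It also cancels the largest non-oscillatory term.

Several tools are borrowed. The commutator computation is of the kind familiar from the dressing method. The $L^{4/3}$–$L^4$ framework and the integration by parts in the Cauchy transform follow work on Davey–Stewartson II [P, NRT]. Theorem 3(i) is an analogue of the KP I asymptotics of [MST].

Throughout, $|t|$ is large. Implied constants do not depend on $z$ or $t$, except that in Section 6 they may depend on the fixed $u$.

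## 2. Oscillatory integrals

### 2.1 The roots

At least two roots of $P$, counted with multiplicity, lie in the closed unit disc. So we can choose a root $\xi_0$ with $|\xi_0|\le1$ that belongs to a closest pair of roots. Put
$$
s(\lambda)=\lambda-\xi_0/\lambda,\qquad d(\lambda)=\min\big(1,\min_j|\lambda^2-\xi_j|\big).
$$

**Lemma 5.** With $\xi=\lambda^2$,
$$
|P(\xi)|\gtrsim d(d+\delta)(d+\Delta),\qquad |P(\xi)|\gtrsim d\,|\xi-\xi_0|^2,\qquad |P(\xi)|\ge d\,\big||\xi|-1\big|^2, \tag{2.1}
$$
$$
\min\big(1,\big||\xi|-1\big|\big)\le d+2\delta,\qquad |s(\iota\lambda)|\le(|\lambda|+|\lambda|^{-1})(d+\Delta). \tag{2.2}
$$

*Proof.* Let $d_1\le d_2\le d_3$ be the distances from $\xi$ to the roots, so that $|P|=d_1d_2d_3$. The three bounds in (2.1) follow from three observations.

- By the triangle inequality, $2d_2\ge\delta$ and $2d_3\ge\Delta$.
- A closest pair has diameter at most $2d_2$, and one of its members is within $d_2$ of $\xi$. So $|\xi-\xi_0|\le3d_2$.
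- At most one root lies strictly on each side of $T$. So $d_2\ge||\xi|-1|$.

If a root $\zeta$ has $|\zeta|<1$, all mutual distances of the roots are at least $1-|\zeta|$. Hence for $\delta\le\frac12$ every root is within $2\delta$ of $T$. This gives the first bound in (2.2), which is trivial for $\delta>\frac12$.

Finally, $|s(\iota\lambda)|=|\xi_0||\lambda|^{-1}|\xi-1/\bar\xi_0|$, and $1/\bar\xi_0$ is a root. This gives the second bound when $d,\Delta<1$. Otherwise it follows from $|\xi_0|\le1$. ∎

We treat two regimes together.

* **General regime.** Put $\eta=\min(|\lambda|,|\lambda|^{-1})$, and keep $\delta,\Delta$ as above.
* **Flat regime** (flat data only). Put $\eta=\min(|\lambda|,|\lambda|^{-1},||\lambda|-1|)$, and *redefine* $\delta=\Delta=1$.

In both regimes let
$$\kappa=\min\big\{|t|^{-1/4},\ (|t|\Delta)^{-1/3},\ (|t|\delta\Delta)^{-1/2}\big\}.$$
Then
$$
|t|^{-1/2}\le\kappa\le|t|^{-1/4},\qquad 1\le|t|\kappa^2(\kappa+\delta)(\kappa+\Delta)\le4. \tag{2.3}
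$$
The estimate of Theorem 2 reads $|v|\lesssim\kappa|t|^{-1/2}$. In the flat regime, $\kappa=|t|^{-1/2}$.

The bounds (2.2) hold in both regimes. By (1.4) and (2.1), so do
$$
|\phi'|\gtrsim|t|\,\eta^6d(d+\delta)(d+\Delta),\qquad |\nabla^k(1/\phi')|\lesssim\eta^{-C_k}d^{-k}/|\phi'| . \tag{2.4}
$$
In particular, $1/|\phi'|\lesssim\eta^{-6}\kappa^2/d$ where $d\ge\kappa$.

The set $\{d\le\tau\}$ has measure $O(\tau^2)$ for $\eta^3dA$, where $dA$ is area. It meets $T$ in a set of length $O(\tau)$. We use these two facts to integrate functions of $d$.

### 2.2 Integrals over the plane

An *amplitude* is a function that is smooth up to $T$ from each side and whose derivatives of all orders $k\ge0$ are $O(\eta^n)$ for every $n$. For example, $r$ is an amplitude.

Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $\{|y|\le1\}$ and supported in $\{|y|<2\}$. Put
$$\omega=\prod_{j=1}^3\Big(1-\chi\big((\lambda^2-\xi_j)/\kappa\big)\Big).$$
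Then $\omega=0$ for $d\le\kappa$, $\omega=1$ for $d\ge2\kappa$, and $|\nabla^k\omega|\lesssim\eta^{-k}(d+\kappa)^{-k}$.

Let $X=L^{4/3}(\mathbb C)\oplus L^2(T)$. We view its elements as measures $f=f_A\,dA+f_T\,d\theta$. Let $Y=L^4(\mathbb C)\oplus L^2(T)$ be its dual, with the bilinear pairing $\langle h,f\rangle$. Define
$$\mathcal Cf(\lambda)=\frac1\pi\int\frac{df(\zeta)}{\lambda-\zeta},$$
and take the exterior boundary value as its component on $T$.

The operator $\mathcal C:X\to Y$ is bounded. Indeed, its four blocks are controlled by the Hardy–Littlewood–Sobolev inequality, the trace map $W^{1,4/3}_{\rm loc}\to L^2(T)$, the dual of that trace bound, and Fourier series. If $f$ has no component on $T$, Fubini's theorem gives
$$\langle\mathcal Cg,f\rangle=-\langle\mathcal Cf,g\rangle\qquad(g\in X). \tag{2.5}$$

From now on $a,a_1,a_2$ denote either a fixed power $\lambda^k$, $k\in\mathbb Z$, or the function $s$. Put
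$$m(\lambda^k)=\kappa^{3/2},\qquad m(s)=\kappa^{3/2}(\kappa+\Delta).$$
By (2.3), $m(s)\lesssim|t|^{-1/2}$.

**Lemma 6.** Let $p$ be an amplitude.

(a) We have
$$\Big|\int pe^{iS}dA\Big|\lesssim\kappa^2,\qquad \Big|\int\big|1-|\lambda|^{-4}\big|\,pe^{iS}dA\Big|\lesssim\kappa^2(\kappa+\delta).$$

(b) Let $f=p\,(a\circ\iota)\,e^{\pm iS}$ and $F=\pm\omega f/(i\bar\partial S)$. Then $\mathcal Cf=F+\mathcal Cf^0$, where
$$\|f^0\|_X+\|\mathcal Cf\|_Y\lesssim m(a).$$

*Proof.* (a) The part of the first integral containing $1-\omega$ is $O(\kappa^2)$.

For the other part we use the vector field $W=\nabla S/|\nabla S|^2$, which equals $-1/(2\phi')$ in complex notation. It is tangent to $T$, because $S(1/\bar\lambda)=S(\lambda)$. So two integrations by parts produce no boundary terms:
$$\int\omega pe^{iS}dA=-\int\mathrm{div}\big(W\,\mathrm{div}(W\omega p)\big)e^{iS}dA .$$
By (2.4) the last integrand is $O(\eta^3\kappa^4d^{-4})$, and it is supported in $\{d\ge\kappa\}$. Its integral is $O(\kappa^2)$.

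By (2.2), the $k$-th derivatives of $|1-|\lambda|^{-4}|$ off $T$ are $O(\eta^{-C}(d+\delta)d^{-k})$. So for the second integral both integrands gain a factor $d+\delta$. This gives $\kappa^2(\kappa+\delta)$.

(b) As distributions, $f=\bar\partial F+f^0$ with
$$
f^0_A=(1-\omega)f\mp e^{\pm iS}\,\bar\partial\Big(\frac{\omega p\,(a\circ\iota)}{i\bar\partial S}\Big),\qquad f^0_T=\frac\lambda2(F_+-F_-).
$$
Liouville's theorem gives $\mathcal Cf=F+\mathcal Cf^0$. Since $\bar\partial S=-\overline{\phi'}$, (2.4) gives
$$|F|\lesssim\eta^3\frac{\kappa^2}{d+\kappa},\qquad |f_A^0|\lesssim\eta^3\frac{\kappa^2}{(d+\kappa)^2}.$$
Hence $\|F\|_{L^4}$, $\|F_\pm\|_{L^2(T)}$ and $\|f_A^0\|_{L^{4/3}}$ are all $O(\kappa^{3/2})$.

For $a=s$, both pointwise bounds gain a factor $\kappa+\Delta$. Indeed, (2.2) gives
$$|s\circ\iota|+d\,|\nabla(s\circ\iota)|\lesssim\eta^{-2}(d+\Delta).$$
This suffices for the term $(1-\omega)f$, which is supported in $\{d\le2\kappa\}$. For the other terms $d\ge\kappa$, and (2.3), (2.4) give
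$$\frac{d+\Delta}{|\phi'|}\lesssim\frac{\eta^{-6}}{|t|\,d\,(\kappa+\delta)}\lesssim\eta^{-6}(\kappa+\Delta)\frac{\kappa^2}d .\qquad∎$$

### 2.3 Integrals over the circle

This subsection concerns the general regime.

The zeros of $\varphi'\varphi''$ cut $T$ into at most twelve open arcs $I_j$. On each arc $|\varphi'|$ is monotone. Let $\alpha_j$ be the end where it is least, and $\beta_j$ the other end. Put
$$c_j=\int_{I_j}e^{i\varphi}d\theta,\qquad G(\theta)=\int_\theta^{\beta_j}e^{i\varphi}\quad(\theta\in I_j).$$
For piecewise $C^1$ functions $g$, integration by parts gives
$$
\int_Te^{i\varphi}g\,d\theta=\sum_jc_j\,g(\alpha_j)+\sum_j\int_{I_j}G\,dg. \tag{2.6}
$$
Values at $\alpha_j$ are limits from within $I_j$. Note that $|c_j|=|G(\alpha_j)|$.

We claim that
$$
\|G\|_\infty\lesssim\kappa,\qquad \|sG\|_\infty\lesssim|t|^{-1/2},\qquad \|G\|_1\lesssim|t|^{-1/2}. \tag{2.7}
$$

Van der Corput's first-derivative test gives $|G(\theta)|\lesssim1/|\varphi'(\theta)|$, and $|\varphi'|=3|t||P(e^{2i\theta})|$. Let $0<\epsilon\le1$. If $\theta$ is within $\epsilon$ of $\beta_j$, then $|G(\theta)|\le\epsilon$. Otherwise, the arc of length $\epsilon$ from $\theta$ towards $\beta_j$ contains a point $\theta_*$ where $d\gtrsim\epsilon$, and
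$$|G(\theta)|\lesssim\epsilon+1/|\varphi'(\theta_*)| .$$

*First bound.* Take $\epsilon=\kappa$. Then (2.1) and (2.3) give $|\varphi'(\theta_*)|\gtrsim1/\kappa$.

*Second bound.* Let $\nu=|s(e^{i\theta})|=|e^{2i\theta}-\xi_0|$. If $\nu\le|t|^{-1/4}$, use the first bound. Otherwise take $\epsilon=|t|^{-1/2}/(4\nu)\le\nu/4$. Then $|s|\ge\nu/2$ at $\theta_*$. The second inequality in (2.1) gives $|\varphi'(\theta_*)|\gtrsim|t|\epsilon\nu^2\gtrsim1/\epsilon$. So $|G(\theta)|\lesssim\epsilon$.

*Third bound.* Integrate $|G|\lesssim\min(|t|^{-1/4},|t|^{-1}d^{-3})$.

This proves (2.7). Write $\|g\|_{BV}$ for the supremum plus the variation. Then (2.6), its analogue for $e^{-i\varphi}$, and (2.7) give
$$
\Big|\int_Te^{\pm i\varphi}g\Big|\lesssim\kappa\|g\|_{BV},\qquad \Big|\int_Te^{\pm i\varphi}sg\Big|\lesssim|t|^{-1/2}\|g\|_{BV}. \tag{2.8}
$$

## 3. The inverse problem

### 3.1 Uniform solvability

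Define $R=R_A+R_T:Y\to X$ by
$$R_Ah=re^{iS}\,(h_A\circ\iota)\,dA,\qquad R_Th=-\frac\lambda2\,e^{-i\varphi}\rho(e^{i\varphi}h_T)\,d\theta .$$
Hölder's inequality gives $\|R_A\|\le\pi\|b\|_{L^2}$. Problem (1.3) says that $\bar\partial\mu=R\mu$ as distributions. We solve it in the form
$$\mu=1+\mathcal CR\mu,\qquad \mu-1\in Y.$$

**Lemma 7.** For large $|t|$ the operators $L=(I-\mathcal CR_T)^{-1}$ and $(I-\mathcal CR)^{-1}$ exist on $Y$ and are uniformly bounded. Moreover, $\mathcal G=(I-\mathcal CR)^{-1}\mathcal C$ satisfies $\|\mathcal G-L\mathcal C\|_{X\to Y}\to0$ as $|t|\to\infty$, uniformly in $z$.

*Proof.* Let $\Pi$ be the orthogonal projection of $L^2(T)$ onto the negative Fourier modes, and let $Q=e^{i\varphi}\Pi e^{-i\varphi}$. On $T$ we have $\mathcal C(\frac\lambda2g\,d\theta)=\Pi g$. So $I-\mathcal CR_T$ is block triangular, with diagonal blocks $I$ and $e^{-i\varphi}(I+Q\rho)e^{i\varphi}$.

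For any orthogonal projection $Q$, the operator $I+Q\rho$ is block triangular on $\operatorname{ran}Q\oplus\ker Q$. Its diagonal blocks are $Q(I+\rho)Q$ and $I$. Since $\rho$ is compact, (A3) gives $I+\rho\ge c>0$. So $(I+Q\rho)^{-1}$ is bounded independently of $Q$, and $L$ is uniformly bounded.

Next we show that
$$\|\mathcal CR_A\mathcal C\|_{X\to Y}\to0\quad\text{uniformly in }z. \tag{3.1}$$
By approximation in $L^2$, we may assume for this purpose that $b\in C_c^\infty(\mathbb C\setminus(T\cup\{0\}))$. Then $R_A$ acts on $L^2(\Omega)$ for a large disc $\Omega$, with uniformly bounded norm. By Lemma 6(a) it tends weakly to zero along any sequence $(z_n,t_n)$ with $|t_n|\to\infty$.

The operator $\mathcal C:X\to L^2(\Omega)$ is compact, by Rellich's theorem and Fourier series. By (2.5), so is $\mathcal C:L^2(\Omega)\to Y$. This proves (3.1).

Since $L\mathcal C=\mathcal C(I+R_TL\mathcal C)$, it follows that $\|\mathcal CR_AL\mathcal C\|\to0$. Hence $\mathcal B=L\mathcal CR_A$ satisfies $\|\mathcal B^2\|\to0$, and
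$$(I-\mathcal CR)^{-1}=(I-\mathcal B^2)^{-1}(I+\mathcal B)L .$$
Finally, $\mathcal G-L\mathcal C=(I-\mathcal CR)^{-1}\mathcal CR_AL\mathcal C\to0$. ∎

### 3.2 A bilinear form

Put $\mathcal T=R+R\mathcal GR$. Then
$$\mathcal G=\mathcal C+\mathcal C\mathcal T\mathcal C,\qquad R\mathcal G=\mathcal T\mathcal C,\qquad \mathcal GR=\mathcal C\mathcal T.$$
The function $r$ vanishes to infinite order at $0$ and $\infty$. So $\lambda^jR\lambda^k$ and $\lambda^j\mathcal T\lambda^k$ map $Y+\mathbb C\cdot1$ to $X$ for all integers $j,k$, and they depend smoothly on $z$. We may therefore define, bilinearly on Laurent polynomials,
$$M(a_1,a_2)=\frac1\pi\langle a_1/\lambda,\mathcal Ta_2\rangle,\qquad M_{j,k}=M(\lambda^j,\lambda^k).$$
Since $\mu=1+\mathcal C\mathcal T1$, we have
$$\mu_{-1}=M_{1,0},\qquad \mu(0)=1-M_{0,0}.$$

Let $f_1=R^{\mathsf t}(a_1/\lambda)$ and $f_2=Ra_2$. Their components are
$$
\begin{aligned}
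f_{1A}&=\tilde r\,(a_1\circ\iota)\,e^{-iS},& f_{1T}&=-\tfrac12e^{i\varphi}\rho^{\mathsf t}(a_1e^{-i\varphi}),\\
f_{2A}&=r\,(a_2\circ\iota)\,e^{iS},& f_{2T}&=-\tfrac\lambda2e^{-i\varphi}\rho(a_2e^{i\varphi}),
\end{aligned}
$$
where $\tilde r=|\lambda|^{-4}\,(r/\lambda)\circ\iota$ is an amplitude. Put
$$
N(a)=m(a)+\|\rho(ae^{i\varphi})\|_2+\|\rho^{\mathsf t}(ae^{-i\varphi})\|_2,\qquad Z(a_1,a_2)=\langle\mathcal Gf_{2T},f_{1T}\rangle .
$$
Then $|Z(a_1,a_2)|\lesssim N(a_1)N(a_2)$. By (2.8), or because $\rho=0$ in the flat regime,
$$N(\lambda^k)\lesssim\kappa,\qquad N(s)\lesssim|t|^{-1/2}. \tag{3.2}$$

**Lemma 8.** We have
$$
\pi M(a_1,a_2)=\langle a_1/\lambda,Ra_2\rangle+Z(a_1,a_2)+\Sigma(a_1a_2)+O\big(m(a_1)N(a_2)+N(a_1)m(a_2)\big),
$$
where $\Sigma(a_1a_2)=O(\kappa^2)$ depends only on the product $a_1a_2$. Moreover,
$$|M_{j,k}|\lesssim\kappa^2+\|G\|_1\lesssim|t|^{-1/2}. \tag{3.3}$$
The term $\|G\|_1$ is absent in the flat regime.

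*Proof.* By definition, $\pi M=\langle a_1/\lambda,Ra_2\rangle+\langle\mathcal Gf_2,f_1\rangle$. Split $f_1$ and $f_2$ into components. The term with both components on $T$ is $Z$.

Write $\mathcal Cf_{2A}=F_2+\mathcal Cf_2^0$ as in Lemma 6(b). By (2.5), the other three terms are
$$
\begin{aligned}
\langle\mathcal Gf_{2A},f_{1T}\rangle&=\langle(I+\mathcal C\mathcal T)\mathcal Cf_{2A},f_{1T}\rangle,\\
\langle\mathcal Gf_{2T},f_{1A}\rangle&=-\langle\mathcal Cf_{1A},(I+\mathcal T\mathcal C)f_{2T}\rangle,\\
\langle\mathcal Gf_{2A},f_{1A}\rangle&=\int F_2f_{1A}\,dA-\langle\mathcal Cf_{1A},f_2^0+\mathcal T\mathcal Cf_{2A}\rangle .
\end{aligned}
$$
By Lemmas 6(b) and 7, everything on the right is within the stated error, except
$$\Sigma(a_1a_2):=\int F_2f_{1A}\,dA=\int\frac{\omega\,r\tilde r}{i\bar\partial S}\,\big((a_1a_2)\circ\iota\big)\,dA .$$
This integrand is $O(\eta^3\kappa^2/d)$, so $\Sigma=O(\kappa^2)$.

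For (3.3) it remains to bound the linear term. Its $R_A$ part is $O(\kappa^2)$ by Lemma 6(a). For the $R_T$ part, (2.6) gives, for almost every $\theta$,
$$
\rho(a_2e^{i\varphi})(\theta)=\sum_jc_j\,a_2(e^{i\alpha_j})\rho(\theta,\alpha_j)+O\big(\|G\|_1+|G(\theta)|+|G(\theta+\pi)|\big).
$$
Integrate against $a_1e^{-i\varphi}$, and use (2.8) on the sum. The result is $O(\kappa^2+\|G\|_1)$. ∎

### 3.3 An antisymmetric formula for the solution

**Lemma 9.** For large $|t|$ and all $z$,
$$2v=M(\lambda^{-1},s)-M(s,\lambda^{-1})+M_{-1,0}M_{1,0}.$$

*Proof.* We first recall why $\mu(0)=1$. The function $\psi=e^{i\phi}\mu$ satisfies $\bar\partial\psi=r\,\psi\circ\iota$ and $\psi_+=(I+\rho)\psi_-$. Apply Green's formula on both sides of $T$ to
$$\mu(\lambda)\mu(-\lambda)\frac{d\lambda}\lambda=\psi(\lambda)\psi(-\lambda)\frac{d\lambda}\lambda .$$
The terms on $T$ cancel, since (A2) and (A3) give $(I+\rho)^{\mathsf t}J(I+\rho)=J$. The area term is a multiple of
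$$\int\mathrm{sgn}(|\lambda|-1)\,b(\lambda)\,\psi(\iota\lambda)\psi(-\lambda)\,|\lambda|^{-2}dA .$$
This changes sign under $\lambda\mapsto1/\bar\lambda$, so it vanishes. Hence $\mu(0)^2=\mu(\infty)^2=1$. By (3.3), $M_{0,0}\equiv0$ for large $|t|$.

Next we differentiate $M$. Let $(D,\ell)$ be either $(\partial_z,\lambda^{-1})$ or $(\partial_{\bar z},\lambda)$, with $\ell$ acting by multiplication. The definition of $R$ gives $DR=\frac i2(R\ell-\ell R)$. Therefore
$$
D\mathcal T=(I+\mathcal T\mathcal C)(DR)(I+\mathcal C\mathcal T)=\tfrac i2\big(\mathcal T\ell-\ell\mathcal T+\mathcal T[\ell,\mathcal C]\mathcal T\big).
$$
The commutators have rank one:
$$[\lambda,\mathcal C]f=\tfrac1\pi\langle1,f\rangle,\qquad[\lambda^{-1},\mathcal C]f=-\tfrac1{\pi\lambda}\langle\lambda^{-1},f\rangle .$$
It follows that
$$
\begin{aligned}
\partial_zM_{j,k}&=\tfrac i2\big(M_{j,k-1}-M_{j-1,k}-M_{j,-1}M_{0,k}\big),\\
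\partial_{\bar z}M_{j,k}&=\tfrac i2\big(M_{j,k+1}-M_{j+1,k}+M_{j,0}M_{1,k}\big).
\end{aligned}
$$

Since $M_{0,0}\equiv0$, the first formula gives
$$v=2i\partial_zM_{1,0}=-M_{1,-1},\qquad M_{0,-1}=M_{-1,0}.$$
Applying $\partial_{\bar z}$ to the last equality gives $-M_{1,-1}=M_{-1,1}+M_{-1,0}M_{1,0}$. So
$$2v=M_{-1,1}-M_{1,-1}+M_{-1,0}M_{1,0}.$$
Finally, $M(\lambda^{-1},\lambda)-M(\lambda,\lambda^{-1})$ is unchanged when $\lambda$ is replaced by $s=\lambda-\xi_0\lambda^{-1}$. ∎

In [KN], equation (1.3) is written with $\bar\mu$ in place of $\mu\circ\iota$. The solution is the same. Indeed, by (A1), (A2) and $\mu(0)=1$, the function $\overline{\mu\circ\iota}$ also solves (1.3), so it equals $\mu$. Thus, for flat data, $\mu$ solves the uniquely solvable equation of [KN].

Now insert Lemma 8 into Lemma 9. The two terms $\Sigma(s/\lambda)$ cancel. Computing the linear terms, we obtain
$$
v=v_A+v_T+v_Z+O\Big(m(\lambda^{-1})N(s)+N(\lambda^{-1})m(s)+|M_{-1,0}M_{1,0}|\Big), \tag{3.4}
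$$
where
$$
\begin{aligned}
v_A&=\frac12\int_{\mathbb C}\big|1-|\lambda|^{-4}\big|\,b\,e^{iS}dA=\int_{|\lambda|>1}(1-|\lambda|^{-4})\,b\,e^{iS}dA,\\
v_T&=\frac i{2\pi}\iint\sigma(\theta,\theta')\,e^{i(\varphi(\theta')-\varphi(\theta))}d\theta\,d\theta',\qquad\sigma=\sin(\theta-\theta')\,\rho(\theta,\theta'),\\
v_Z&=\frac1{2\pi}\big(Z(\lambda^{-1},s)-Z(s,\lambda^{-1})\big).
\end{aligned}
$$

## 4. Proof of Theorem 2

Unique solvability is Lemma 7. We work in the general regime and show that each term of (3.4) is $O(\kappa|t|^{-1/2})$.

For $v_Z$ and the error term, this follows from (3.2), (3.3) and $\kappa\ge|t|^{-1/2}$.

By Lemma 6(a), $|v_A|\lesssim\kappa^2(\kappa+\delta)$. This is $O(\kappa|t|^{-1/2})$, because $|t|\kappa^2(\kappa+\delta)^2\le4$ by (2.3).

It remains to treat $v_T$. The kernel $\sigma$ is continuous, since the sine vanishes where $\rho$ jumps. Also, $\partial_{\theta'}\sigma(\cdot,\theta')$ has uniformly bounded $BV$ norm. Applying (2.6) in $\theta'$ and then (2.8) in $\theta$ gives
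$$
v_T=\frac i{2\pi}\sum_jc_j\int_Te^{-i\varphi(\theta)}\sigma(\theta,\alpha_j)\,d\theta+O(\kappa\|G\|_1). \tag{4.1}
$$
Now use the identity
$$2i\sin(\theta-\alpha)=s(e^{i\theta})e^{-i\alpha}-s(e^{i\alpha})e^{-i\theta}.$$
By (2.8), the $j$-th integral in (4.1) is $O(|t|^{-1/2}+\kappa|s(e^{i\alpha_j})|)$. By (2.7),
$$|c_j|\lesssim\kappa,\qquad |c_js(e^{i\alpha_j})|+\|G\|_1\lesssim|t|^{-1/2}.$$
Hence $|v_T|\lesssim\kappa|t|^{-1/2}$. ∎

## 5. Proof of Theorem 1

In the flat regime $v_T=v_Z=0$, $N=m\lesssim|t|^{-3/4}$ and $M_{j,k}=O(|t|^{-1})$. So (3.4) gives
$$v=v_A+O(|t|^{-3/2})$$
uniformly in $z$. We now show that $v_A=V+O(t^{-2})$ uniformly, using the integral over $\{|\lambda|>1\}$.

**Near the stationary points.** Suppose that $u$ is outside $\mathcal U$. Put $\eta_0=\eta(\lambda_0)$ and $h=c\eta_0$, where $c>0$ is a small absolute constant. The pole and the other zeros of $\phi'$ are at distance at least $\eta_0$ from $\lambda_0$. Hence
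$$\phi'(\lambda_0+hy)=\phi''(\lambda_0)\,hy\,(1+e(y)),$$
where $e$ is holomorphic and $|e|\le\frac12$ on $\{|y|<3\}$. By (1.4) and the description of the roots,
$$|\phi''(\lambda_0)|=6|t|\,|\lambda_0|^{-3}(1-|\lambda_0|^{-4})\,|\lambda_0^4-\bar\lambda_0^2| .$$
So $\Lambda=h^2|\phi''(\lambda_0)|$ satisfies $\Lambda\gtrsim|t|\eta_0^5$.

The phases $\Lambda^{-1}\big(S(\lambda_0+hy)-S(\lambda_0)\big)$ form a bounded set in $C^\infty(\{|y|<3\})$. Their gradients have length at least $|y|$, and their Hessians at $0$ have eigenvalues $\pm2$. So the stationary phase theorem [H, Theorem 7.7.5] applies with uniform constants.

The part of $v_A$ cut off by $\chi((\lambda-\lambda_0)/h)$ is therefore
$$\frac{\pi(1-|\lambda_0|^{-4})}{|\phi''(\lambda_0)|}\,b(\lambda_0)e^{iS(\lambda_0)}+O(\Lambda^{-2}\eta_0^n)$$
for every $n$. The error is $O(t^{-2})$. The point $-\lambda_0$ contributes the complex conjugate, and the two main terms add up to $V$.

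**The rest of the integral.** If $u$ is not outside $\mathcal U$, this is all of $v_A$. Since $\eta$ is $1$-Lipschitz, the remaining integrand is $e^{iS}$ times an amplitude, with uniform bounds. For the same reason, each point $\lambda$ of its support is at distance $\gtrsim\eta(\lambda)$ from all zeros of $\phi'$. There $|\nabla^k(1/\phi')|\lesssim|t|^{-1}\eta^{-C_k}$, and two integrations by parts give $O(t^{-2})$.

**The limit.** The upper bound follows from the formula for $V$. For the lower bound, let $\lambda_*$ be a point where the maximum is attained; it exists by flatness. Let $u_*$ be the corresponding value of $u$.

Near $u_*$, the root $\lambda_0$ depends smoothly on $u$. Since $\lambda_0$ is a stationary point, the $z$-gradient of $S(\lambda_0)$ is $-(\lambda_0+1/\bar\lambda_0)$, which has length greater than $2$. So moving $z$ a bounded distance from $tu_*$ takes $S(\lambda_0)$ through a full period, while $\lambda_0=\lambda_*+O(|t|^{-1})$. This gives the lower bound. ∎

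## 6. Proof of Theorem 3

### Part (i)

Here $\kappa\simeq|t|^{-1/2}$, and the arcs $I_j$ do not depend on $t$. The zeros of $\varphi'$ are simple, so $|G|\lesssim\min(|t|^{-1/2},1/|\varphi'|)$ gives $\|G\|_1\lesssim|t|^{-1}\ln|t|$. Hence the error in (3.4) is $O(|t|^{-5/4})$.

**The term $v_A$.** Fixed small neighbourhoods of $\pm\lambda_0$, if these points exist, contribute $V+O(t^{-2})$. On the rest of $\{|\lambda|>1\}$ we have $1-|\lambda|^{-4}\lesssim d$. There the proof of Lemma 6(a) gives $O(\kappa^3)$. So $v_A=V+O(|t|^{-3/2})$.

**The term $v_T$.** Applying (2.6) once more in (4.1) gives
$$v_T=\frac i{2\pi}\sum_{j,k}\bar c_jc_k\,\sigma(\alpha_j,\alpha_k)+o(|t|^{-1}).$$
By stationary phase, the two $c_j$ with $\alpha_j=\theta_k$ add up to $\gamma_k+O(|t|^{-1})$. If $\varphi'(\alpha_j)\ne0$, then $c_j=O(|t|^{-1})$. Thus
$$v_T=\frac i{2\pi}\sum_{j,k}\sigma(\theta_j,\theta_k)\bar\gamma_j\gamma_k+o(|t|^{-1}).$$

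**The term $v_Z$.** Let $g_1=\rho^{\mathsf t}(a_1e^{-i\varphi})$ and $g_2=\rho(a_2e^{i\varphi})$. By Lemma 7 and the description of $L$ in its proof,
$$Z(a_1,a_2)=\frac12\int_Tg_1\,(I+Q\rho)^{-1}Qg_2\,d\theta+o(|t|^{-1}).$$
By stationary phase, (2.8) and dominated convergence, we have in $L^2(T)$
$$
g_1=\sum_j\bar\gamma_j\,a_1(e^{i\theta_j})\rho(\theta_j,\cdot)+o(|t|^{-1/2}),\qquad g_2=\sum_k\gamma_k\,a_2(e^{i\theta_k})\rho(\cdot,\theta_k)+o(|t|^{-1/2}).
$$

Moreover, $Q\to H$ strongly. Indeed, let $g$ be smooth and compactly supported in $\{\varphi'>0\}$. Integration by parts shows that the Fourier coefficients of $e^{-i\varphi}g$ with index $n\ge0$ are $O((n+|t|)^{-1})$. So $Qg\to g$. In the same way $Qg\to0$ if $g$ is supported in $\{\varphi'<0\}$. Functions of these two kinds span a dense subspace.

The inverses are uniformly bounded, so $(I+Q\rho)^{-1}Q\to(I+H\rho)^{-1}H$ strongly. Therefore
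$$Z(a_1,a_2)=\frac12\sum_{j,k}a_1(e^{i\theta_j})\,a_2(e^{i\theta_k})\,(\rho-\tilde\rho)(\theta_j,\theta_k)\,\bar\gamma_j\gamma_k+o(|t|^{-1}).$$
Since $e^{-i\theta_j}s(e^{i\theta_k})-s(e^{i\theta_j})e^{-i\theta_k}=-2i\sin(\theta_j-\theta_k)$, adding $v_Z$ to $v_T$ replaces $\rho$ by $\tilde\rho$. This proves (i).

### Part (ii)

For $u=18$ we have $P=(\xi-1)^3$, $\delta=\Delta=0$ and $\kappa=t^{-1/4}$. On $T$,
$$s=2i\sin\theta,\qquad\varphi'=-24t\sin^3\theta,\qquad\varphi=t\big(16-6\theta^4+O(\theta^6)\big).$$

**The nonlinear terms are negligible.** Let $K(\theta)=\int_{\pi/2}^\theta se^{\pm i\varphi}$. The integrand is odd, so $K$ is even and periodic. By (2.8) and one integration by parts,
$$|K|\lesssim\min\big(t^{-1/2},\ t^{-1}\sin^{-2}\theta\big).$$
Hence $\|K\|_2\lesssim t^{-5/8}$. Integration by parts also gives $\|\rho K'\|_2+\|\rho^{\mathsf t}K'\|_2\lesssim\|K\|_2$. Since $m(s)=t^{-5/8}$, we get $N(s)\lesssim t^{-5/8}$. So (3.4) gives
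$$v=v_A+v_T+O(t^{-7/8}).$$

**A scaling limit.** Let $\Psi=\Psi_4+O(|y|^5)$ be real and smooth near $0\in\mathbb R^2$, where $\Psi_4$ is a quartic form with $\nabla\Psi_4\ne0$ off the origin. Let $g=g^{(1)}+O(|y|^2)$ be Lipschitz with small support, where $g^{(1)}$ is positively homogeneous of degree one. We claim that
$$
\lim_{t\to\infty}t^{3/4}\int ge^{it\Psi}dy=\tfrac14\Gamma(\tfrac34)\int_{|y|=1}g^{(1)}\,|\Psi_4|^{-3/4}\,e^{\frac{3\pi i}8\mathrm{sgn}\,\Psi_4}. \tag{6.1}
$$

To prove this, split $1=e^{-\epsilon t|y|^4}+(1-e^{-\epsilon t|y|^4})$. After one integration by parts, the second piece of the integral is bounded by
$$Ct^{-1}\int|y|^{-3}\min(1,\epsilon t|y|^4)\,dy\lesssim\epsilon^{1/4}t^{-3/4}.$$
By scaling and dominated convergence, $t^{3/4}$ times the first piece tends to
$$\tfrac14\Gamma(\tfrac34)\int_{|y|=1}g^{(1)}(\epsilon-i\Psi_4)^{-3/4}.$$
The zeros of $\Psi_4$ on the unit circle are simple, so we may let $\epsilon\to0$. This proves (6.1).

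**Evaluation.** The coefficients of the exponentials in $v_T$, and in $v_A$ written as an integral over $\mathbb C$, are Lipschitz. So regions without stationary points contribute $O(t^{-1})$.

The stationary points are $\lambda=\pm1$ for $v_A$ and $(\theta,\theta')\in\{0,\pi\}^2$ for $v_T$. Formula (6.1) applies at each of them. At $\lambda=\pm1$, $(0,\pi)$ and $(\pi,0)$ the phase equals $\pm32t$, and these points produce $B_\pm$.

At $(\theta_0,\theta_0)$ with $\theta_0\in\{0,\pi\}$, the phase vanishes and $\Psi_4=\pm6(y_1^4-y_2^4)$. The odd part of $g^{(1)}$ contributes nothing to (6.1). Its even part is $\frac i{4\pi}[\rho](\theta_0)|y_1-y_2|$. Exchanging $y_1$ and $y_2$ reverses the sign of $\Psi_4$. We obtain the stated $B_0$, with
$$C_*=\frac{\Gamma(3/4)\cos(3\pi/8)}{16\pi}\int_{|y|=1}\frac{|y_1-y_2|}{|6(y_1^4-y_2^4)|^{3/4}}>0 .\qquad∎$$

## 7. Proof of Corollary 4

We use the following facts from direct scattering theory [N; GN, §§1, 3]. They hold for real Schwartz $v_0$ with $q$ small.

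1. The function $b$ satisfies (A1), and $\rho$ has the symmetries in (A2). See [GN, (1.24), (1.25), (3.9)].
2. Faddeev's amplitudes $h_\pm(\theta,\theta')$, defined in [GN, (1.18)], are smooth on $T\times T$. The Neumann series for Faddeev's integral equation gives, uniformly,
$$h_\pm=\hat v_0(e^{i\theta}-e^{i\theta'})+O(q^2),\qquad \hat v_0(p)=(2\pi)^{-2}\int e^{ip\cdot x}v_0(x)\,dx .$$
3. With the kernels $k_\pm=\pi i\,\mathbf 1_{\{\pm\sin(\theta'-\theta)>0\}}\,h_\pm$, one has the operator identity (see [N] and [GN, (1.28)])
$$\rho=k_+-k_--\rho k_- . \tag{7.1}$$

Bounded kernels form a Banach algebra, in which $k_\pm=O(q)$. So (7.1) is solved by a Neumann series, and
$$\rho=k_+-k_-+O(q^2)$$
uniformly. For small $q$ we have $\|\rho\|<1$, which gives (A3).

It remains to prove the smoothness in (A2). Simultaneous rotations of $\theta$ and $\theta'$ are automorphisms of the algebra. The orbits of $k_\pm$ under these rotations are smooth, hence so is the orbit of $\rho$. Thus $D^n\rho$ is bounded for every $n$, where $D=\partial_\theta+\partial_{\theta'}$.

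If $A$ is a bounded kernel and $k$ is smooth up to the boundary on both strips, then
$$
\partial_{\theta'}(Ak)(\theta,\theta')=(A\,\partial_{\theta'}k)(\theta,\theta')+A(\theta,\theta')\,j_0(\theta')+A(\theta,\theta'+\pi)\,j_1(\theta').
$$
Here $\partial_{\theta'}k$ is taken on each strip, and the smooth functions $j_0,j_1$ are the jumps of $k$, up to sign. So $l+1$ derivatives of $Ak$ in $\theta'$ involve at most $l$ derivatives of $A$.

Apply $D^n$ to (7.1), using Leibniz's rule, and induct on $l$. It follows that every $\partial_{\theta'}^lD^n\rho$ is bounded on each open strip. This proves (A2).

Finally, $[\rho](\theta)=-2\pi i\,\hat v_0(0)+O(q^2)$, which gives the formula for $B_0$. Averaging Theorem 3(ii) over a period shows that
$$\limsup_{t\to\infty}t^{3/4}|v(18t,t)|\ge|B_0| .$$
For small nonzero multiples of a function with nonzero integral, $B_0\neq0$. ∎
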